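\pdfoutput=1
\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}
\usepackage{array}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\Np}{N^{+}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\Split}{\textnormal{\textsc{Split}}}
\newcommand{\Pivot}{\textnormal{\textsc{Pivot}}}
\newcommand{\Seed}{\textnormal{\textsc{Seed}}}
\newcommand{\Visit}{\textnormal{\textsc{Visit}}}
\SetKwProg{Proc}{Procedure}{}{}

\begin{document}

\title{Optimal bounds and faster algorithms for maximal clique enumeration in link streams}
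\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Given a link stream, we ask how many maximal cliques it can have and how fast they can be listed. A clique is a group of vertices that interact pairwise throughout a time interval, and it is maximal when it can grow neither in vertices nor in time. Suppose that the stream has $n$ vertices, $m$ links and $|\cT|$ end times, and that its instantaneous graphs have degeneracy at most $k$ and degrees at most $\Delta$. Manoussakis recently determined the extremal number of maximal cliques up to a factor $k^2$ or $\Delta^2$, and listed them with delay $\poly(k)\log m$. We first prove a Moon--Moser theorem for growing graphs: when edges are added one by one to $h$ vertices, only $O(3^{h/3})$ sets are ever maximal cliques. We deduce that the extremal number is $\Theta((n-k)|\cT|3^{k/3})$ for all $n>k\ge1$ and $|\cT|\ge1$, and $\Theta(m3^{\Delta/3})$ for $m\ge2\Delta^2$. Then we give two algorithms. The first one uses polynomial space and, once the links are sorted, time $O(k(n-k)|\cT|3^{k/3})$, which is the worst-case size of the output. The second one has delay $O(k^4)$, independent of $n$ and $m$, after a setup in time $O(m\log m+mk\log^3n)$. It can also run online with a worst-case bound for each event. Finally, we determine up to an absolute constant the extremal number of maximal $\Delta$-cliques of temporal graphs, for every window length. These results answer three questions of Manoussakis.
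\end{abstract}

\section{Introduction}

A link stream describes entities that interact in pairs during intervals of time, as people do in phone calls or face-to-face contacts \cite{LVM18}. The interactions under way at time $t$ form the instantaneous graph $G_t$. Viard, Latapy and Magnien \cite{VLM16} proposed to detect groups in such data through maximal cliques. The instantaneous graphs met in practice are sparse \cite{BHM+19,BMT24}, so the problem is usually analysed in terms of their degeneracy $k$ and their maximum degree $\Delta$. We write $n$ and $m$ for the numbers of vertices and links, and $\cT$ for the set of times at which a link ends.

\paragraph*{Maximal cliques in static graphs}
The static problem is well understood. Moon and Moser \cite{MM65} proved that $h$ vertices carry at most $3^{h/3}$ maximal cliques, and Tomita et al.\ \cite{TTT06} matched this bound with a pivoting rule for the Bron--Kerbosch algorithm. For degeneracy $k$, Eppstein et al.\ \cite{ELS13} showed that the extremal number has order $(n-k)3^{k/3}$, and gave a corresponding algorithm. On the output sensitive side, Tsukiyama et al.\ \cite{TIAS77} obtained delay $O(h^3)$. Used inside the decomposition of Manoussakis \cite{Man19}, their algorithm lists the maximal cliques of a $k$-degenerate graph in time $O(k^4)$ each.

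\paragraph*{Maximal cliques in link streams}
The first bounds in terms of the degeneracy are due to Himmel et al.\ \cite{HMNS17} and Bentert et al.\ \cite{BHM+19}. They concern $\Delta$-cliques, a discrete variant recalled in Section~\ref{sec:delta}, and contain a factor $2^k$. Baudin et al.\ \cite{BMT24} gave an algorithm that is fast in practice, with a factor exponential in the clique size in its analysis.

The best previous results are those of Manoussakis \cite{Man26}; see Tables~\ref{tab:algos} and~\ref{tab:counts}. He proved that there are $O(n|\cT|k^23^{k/3})$ and $O(m\Delta^23^{\Delta/3})$ maximal cliques, and gave constructions that are smaller by factors $k^2$ and $\Delta^2$. He also obtained the first polynomial delay, $O(k^5(k^2\log m+\lambda(k)))$, where $\lambda(k)$ is the delay for static graphs on $k$ vertices. Among the questions he left open are the following.
\begin{enumerate}
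\item[(Q1)] When edges are inserted one at a time on $h$ vertices, is the number of cliques that are maximal upon creation $O(3^{h/3})$? The known bound is $O(h^23^{h/3})$.
\item[(Q2)] After a polynomial setup, can the delay be a function of $k$ alone?
\item[(Q3)] Can an online algorithm treat every event in time polynomial in $k$ and $\log n$, apart from the time charged to the cliques it outputs?
\item[(Q4)] Can delay $\poly(k)\log m$ be achieved in polynomial space?
\end{enumerate}

\begin{table}[t]
\centering\small
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{@{}ll>{\raggedright\arraybackslash}p{7.2cm}@{}}
\toprule
Algorithm & Setup & Enumeration\\
\midrule
Baudin et al.\ \cite{BMT24} & & total $O(m\Delta^22^q3^{\Delta/3})$\\
\cite[Thm.~7]{Man26}, online & & total $O(m\log m+mk\log^3n)$, plus $O(k^5(k^2\log n+\lambda(k)))$ per clique\\
\cite[Thm.~8]{Man26} & $O(m\log m+mk^2\log^3n)$ & delay $O(k^5(k^2\log m+\lambda(k)))$\\
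\midrule
Theorem~\ref{thm:optimal} & $O(m\log m)$ & total $O(k(n-k)|\cT|3^{k/3})$ or $O(m\Delta3^{\Delta/3})$\\
Theorem~\ref{thm:online}, online & & worst case $O(k\log^4n\log(k+1))$ per event, plus $O(k^4)$ per clique\\
Theorem~\ref{thm:delay} & $O(m\log m+mk\log^3n)$ & delay $O(k^4)$\\
\bottomrule
\end{tabular}
\caption{Running times. The letter $q$ denotes the size of a largest clique.}\label{tab:algos}
\end{table}

\begin{table}[t]
\centering\small
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{@{}lll@{}}
\toprule
Parameters & Upper bound of \cite{Man26} & This paper\\
\midrule
$n,|\cT|,k$ & $O(n|\cT|k^23^{k/3})$ & $\Theta((n-k)|\cT|3^{k/3})$\\
$m,\Delta$ & $O(m\Delta^23^{\Delta/3})$ & $\Theta(m3^{\Delta/3})$\\
$m,\Delta,k$ & & $\Theta(m(\Delta-k+1)3^{k/3})$\\
$n,L,k,\theta$ ($\Delta$-cliques) & $O(n(L+\theta)k^23^{k/3})$ & $\Theta\big((n-k)3^{k/3}\min\{L,k^2\lceil L/(\theta+1)\rceil\}\big)$\\
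\bottomrule
\end{tabular}
\caption{The largest number of maximal cliques. The lower bounds in terms of $m$ need $k\ge2$ and $m\ge2k\Delta$, with $k=\Delta$ in the second row. In the last row, $\theta$ is the window length and $L$ the number of windows.}\label{tab:counts}
\end{table}

\paragraph*{Related questions}
The sets counted in (Q1) are also the critical simplices of a flag filtration, which Boissonnat and Karthik \cite{BK18} bound by summing over the edges, and the cliques of a cliquegram \cite{DSS23}. Das et al.\ \cite{DST19} bounded the change in the family of maximal cliques caused by one batch of insertions, whereas (Q1) concerns a whole sequence of insertions. Kahn and Park \cite{KP20} proved a stability version of the Moon--Moser theorem. They branch on vertices of degree at least three until only paths and cycles remain, and use that $3^{-1/3}+3^{-4/3}<1$. We use the same branching.

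\paragraph*{Our contributions}
We answer (Q1), (Q2) and (Q3) positively. We do not settle (Q4), which is open for static graphs too \cite{Man19,Man26}.

Theorem~\ref{thm:mm} answers (Q1) with the bound $344\cdot3^{h/3}$. The new point is that one branching step can serve many graphs at once, because a vertex with three non-neighbors at some moment has these non-neighbors at all earlier moments. Once no such vertex is left, the Moon--Moser bound decays geometrically with every further insertion. Theorem~\ref{thm:count} then gives the extremal number of maximal cliques of link streams up to absolute constants. The proof is algorithmic, and Theorem~\ref{thm:optimal} turns it into a worst-case optimal algorithm in polynomial space.

In a second part, Theorems~\ref{thm:online} and~\ref{thm:delay} answer (Q3) and (Q2). The delay $O(k^4)$ equals the static bound recalled above. We keep from \cite{Man19,Man26} the rejection of candidates as suffixes of earlier solutions, and from \cite{Man26} an index of the pairs with a common in-neighbor. We add three things. A single search treats all the start times and all the ending links in a neighborhood. The degeneracy ordering is computed only on vertices that belong to a solution, so the orientation maintained over time need not be acyclic. Lastly, a queue of solutions filled during the setup hides the cost of maintaining this orientation.

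Section~\ref{sec:defs} fixes the notation, and Section~\ref{sec:basic} translates the problem to weighted graphs. The counting bounds are proved in Section~\ref{sec:count}, and the two algorithms are presented in Sections~\ref{sec:optimal} and~\ref{sec:output}. Section~\ref{sec:delta} treats $\Delta$-cliques, and Section~\ref{sec:conclusion} lists open questions.

\section{Definitions}\label{sec:defs}

Graphs are simple and undirected. The open and closed neighborhoods of $x$ are $N(x)$ and $N[x]$. We write $C+x$ for $C\cup\{x\}$, $C-x$ for $C\setminus\{x\}$, and $[t]$ for $\{1,\dots,t\}$.

A graph is $k$-degenerate if its vertices can be ordered so that each has at most $k$ later neighbors. An ordering achieving the least such $k$, a degeneracy ordering, can be found in linear time \cite{MB83}. Given the ordering, $\Np(w)$ is the set of later neighbors of $w$, and $\Np[w]=\Np(w)+w$ is the \emph{window} of $w$. For $w\in C$, the \emph{suffix} $C_{\ge w}$ consists of $w$ and the later vertices of $C$. If $C$ is a clique then $C_{\ge w}\subseteq\Np[w]$. In particular a clique has at most $k+1$ vertices, and the number of triangles is at most $k$ times the number of edges.

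\begin{definition}
A link stream $\cL$ consists of a set $V$ of $n$ vertices and of $m$ links $(t,t',u,v)$, where $t\le t'$ are real numbers and $uv$ is an unordered pair of distinct vertices. The links of one pair have disjoint intervals $[t,t']$. The graph $G_\tau$ on $V$ has the edge $uv$ when the interval of a link of $uv$ contains $\tau$.
\end{definition}

\begin{definition}
A clique of $\cL$ is a couple $(C,I)$, where $|C|\ge2$ and $I$ is a closed interval, such that every pair of $C$ has a link whose interval contains $I$. It is maximal if no other clique $(C',I')$ satisfies $C\subseteq C'$ and $I\subseteq I'$.
\end{definition}

For $e\in\cT$, an \emph{ending pair} at $e$ is a pair with a link that ends at $e$. We denote by $\alpha$ the number of maximal cliques and by $\alpha_e$ the number of those whose interval ends at $e$. Throughout, $k\ge1$ and $\Delta$ are integers such that every $G_\tau$ is $k$-degenerate and has degrees at most $\Delta$. A bound containing $n-k$ or $\Delta-k+1$ assumes that this quantity is positive, as it is for the least valid $k$. The algorithms are not given $k$ or $\Delta$. For them we assume that every vertex has a link, so that $n\le2m$.

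We work on a RAM that compares two times in one step, and every clique must be written out in full. The delay is the largest number of steps, after the setup phase, before the first output, between two outputs, or after the last one. The next lemma is the queue technique of Uno \cite{Uno03} (see also \cite{CS23}), with an additive term.

\begin{lemma}\label{lem:queue}
Let $S$ and $D$ be known integers. Consider an algorithm whose solutions have size $O(D)$ and which, at any moment when it has output $i$ solutions, has performed at most $S+(i+1)D$ steps. Then its solutions can be listed with setup time $O(S+1)$ and delay $O(D)$.
\end{lemma}

\begin{proof}
Simulate the algorithm and store its solutions in a queue. Run $S+1$ steps as the setup. Then repeatedly run $D$ more steps and release one solution. If the simulation has not stopped after $S+jD+1$ steps, the number $i$ of solutions found satisfies $(i+1)D>jD$, so $i\ge j$. Hence the $j$th solution is available when it is due. When the simulation stops, release the rest of the queue.
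\end{proof}

\section{Basic results}\label{sec:basic}

In this section we describe the maximal cliques with a given end time by means of one weighted graph.

\begin{definition}
Let $b$ assign a weight in $\mathbb{R}\cup\{+\infty\}$ to every pair of a finite set $U$. For $C\subseteq U$, let $s(C)$ be the largest weight of a pair of $C$, with $s(C)=-\infty$ if $|C|\le1$. A set $C\subseteq W\subseteq U$ is \emph{saturated in $W$} if $s(C)<+\infty$ and $s(C+z)>s(C)$ for all $z\in W\setminus C$.
\end{definition}

If the weights are insertion times of edges, then every set that is a maximal clique at some moment is saturated.

\begin{lemma}\label{lem:sat}
\begin{enumerate}
\item[(a)] A set saturated in $W$ is saturated in every subset of $W$ that contains it.
\item[(b)] If $C$ is saturated in $W$, $C\subseteq C'\subseteq W$ and $s(C')\le s(C)$, then $C'=C$.
\item[(c)] Every $Q\subseteq W$ with $s(Q)<+\infty$ is contained in a set $C$ saturated in $W$ with $s(C)=s(Q)$. Such a set, called an extension of $Q$ in $W$, can be found in time $O(|W|^2)$.
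\end{enumerate}
\end{lemma}

\begin{proof}
Parts (a) and (b) follow from the definition, since $s$ is monotone. For (c), scan $W$ once and add every vertex that does not increase $s$.
\end{proof}

For a time $e$, let $b_e(xy)$ be the start of the link of $xy$ whose interval contains $e$, or $+\infty$ if there is none, and let $s_e$ be the corresponding function $s$. The pairs of finite weight are the edges of $G_e$. The following is a restatement of \cite[Lemma~4]{Man26}.

\begin{lemma}\label{lem:charact}
The maximal cliques of $\cL$ that end at $e$ are exactly the couples $(C,[s_e(C),e])$ where $C$ is saturated in $V$ for $b_e$ and contains an ending pair at $e$.
\end{lemma}

\begin{proof}
Let $|C|\ge2$ and $\tau\le e$. At most one link of each pair contains $e$, so $(C,[\tau,e])$ is a clique if and only if $s_e(C)\le\tau$. It is maximal if and only if it can be extended neither to the left, nor to the right, nor by one vertex. These three conditions say respectively that $\tau=s_e(C)$, that $C$ contains an ending pair at $e$, and that $s_e(C+z)>\tau$ for all $z\notin C$.
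\end{proof}

We call these sets $C$ the \emph{solutions} at $e$. By Lemma~\ref{lem:sat}(c), every clique of $G_e$ that contains an ending pair lies in a solution. In particular $\alpha_e\ge1$ for $e\in\cT$.

\section{The number of maximal cliques}\label{sec:count}

\subsection{Cliques of a growing graph}

Fix a weight function $b$. For a set $P$ and a threshold $\tau$, the \emph{conflict graph} $H_\tau(P)$ has vertex set $P$, and its edges are the pairs of weight larger than $\tau$. Given disjoint sets $R$ and $P$, we look for the sets that contain $R$ and are saturated in $R\cup P$.

The idea is to cut the thresholds at the value $\tau_0$ defined as the maximum of
\begin{itemize}
\item the value $s(R)$,
\item the values $s(R+x)$ for $x\in P$,
\item if $|P|\ge4$, for each $x\in P$, the third largest of the weights $b(xy)$ with $y\in P-x$, counted with multiplicity.
\end{itemize}
For $\tau\ge\tau_0$, the graph $H_\tau(P)$ has degrees at most two, and we list its maximal independent sets with the pivoting rule of \cite{TTT06}. All the thresholds below $\tau_0$ are passed together to at most two recursive calls. Algorithm~\ref{alg:branch} gives the details. Its parameter $\sigma$ is a strict upper bound on the thresholds that remain to be treated.

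\begin{algorithm}[t]
\caption{Saturated sets by branching}\label{alg:branch}
\Proc{$\Split(R,P,\sigma)$}{
  Compute $\tau_0$, and the distinct weights $\tau_1<\dots<\tau_r$ larger than $\tau_0$ of the pairs of $P$\;
  \lFor{every $j\in\{0,\dots,r\}$ with $\tau_j<\sigma$}{$\Pivot(R,P,\tau_j)$}
  $\sigma'\gets\min(\sigma,\tau_0)$\;
  \uIf{$s(R)=\tau_0$}{Return\;}
  \uElseIf{some $x\in P$ has $s(R+x)=\tau_0$}{$\Split(R,P-x,\sigma')$\;}
  \Else{
    Choose distinct $x,y_1,y_2,y_3\in P$ with $b(xy_i)\ge\tau_0$ for $i=1,2,3$\;
    $\Split(R,P-x,\sigma')$\;
    $\Split(R+x,P\setminus\{x,y_1,y_2,y_3\},\sigma')$\;
  }
}
\Proc{$\Pivot(R,P,\tau)$}{
  \eIf{$P=\emptyset$}{Report $R$ if $s(R)=\tau$\;}{
    Choose $x$ of minimum degree $d$ in $H=H_\tau(P)$, and write $N_H[x]=\{x_0,\dots,x_d\}$\;
    \lFor{$i=0,\dots,d$}{$\Pivot(R+x_i,P\setminus(N_H[x_i]\cup\{x_0,\dots,x_{i-1}\}),\tau)$}
  }
}
\end{algorithm}

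\begin{lemma}\label{lem:branch}
The call $\Split(R,P,\sigma)$ reports only sets $C$ with $R\subseteq C\subseteq R\cup P$ and $s(C)<\sigma$, and none of them twice. It reports every such set that is saturated in $R\cup P$.
\end{lemma}

\begin{proof}
Consider first $\Pivot(R,P,\tau)$. The sets reached at its leaves are distinct, because those below child $i$ contain $x_i$ and avoid $x_0,\dots,x_{i-1}$. They include $R\cup I$ for every maximal independent set $I$ of $H_\tau(P)$. Indeed, $I$ meets $N_H[x]$. If $i$ is the least index with $x_i\in I$, then $I-x_i$ is a maximal independent set of the conflict graph of child $i$, and induction applies.

We treat $\Split$ by induction on $|P|$. A set reported by $\Pivot(R,P,\tau_j)$ has $s(C)=\tau_j\ge\tau_0$. A set reported by a recursive call of $\Split$ has $s(C)<\sigma'\le\tau_0$, and when there are two such calls, their sets differ on $x$. This proves the first claim.

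Now let $C\supseteq R$ be saturated in $R\cup P$, with $s(C)<\sigma$. Every pair of $R\cup P$ that meets $R$ has weight at most $\tau_0$. So if $s(C)\ge\tau_0$, then $s(C)=\tau_j$ for some $j$, and $C\setminus R$ is a maximal independent set of $H_{\tau_j}(P)$. Thus $C$ is reported.

Suppose that $s(C)<\tau_0$, so that $s(C)<\sigma'$. Then $s(R)<\tau_0$. If $s(R+x)=\tau_0$, then $x\notin C$. Otherwise the vertices $x,y_1,y_2,y_3$ exist by the definition of $\tau_0$, and $C$ either avoids $x$, or contains $x$ and avoids $y_1,y_2,y_3$. In every case $C$ is reported by a recursive call, by Lemma~\ref{lem:sat}(a) and induction.
\end{proof}

The \emph{size} of a call is the number of vertices of its second argument.

\begin{lemma}\label{lem:tree}
In the recursion tree of a call of $\Split$ of size $h$, there are at most $344\cdot3^{h/3}$ calls of $\Pivot$ of size $0$. For every $p$, there are at most $688\,(3/4)^p\,3^{h/3}$ calls of size $p$.
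\end{lemma}

\begin{proof}
Put $\rho=2\cdot3^{-2/3}=0.96149\ldots$ and $A=1/((1-\rho)(1-\rho^2))<344$. Note that $3^{-1/3}+3^{-4/3}=\rho^2$.

In a call of $\Pivot$, the conflict graph has degrees at most two. Let $\mu$ be the number of its components that are paths, isolated vertices included. This is its number of vertices minus its number of edges. Give a call of size $p$ the potential
\[
A\,3^{p/3}\ \text{ for }\Split,\qquad\qquad \rho^{\mu}\,3^{p/3}\ \text{ for }\Pivot.
\]
We claim that the potentials of the children of a call sum to at most its own potential.

Consider a call of $\Pivot$. Each of its $d+1$ children loses at least $d+1$ vertices, all in the component of $x$. If $d\le1$, then $\mu$ drops by at most one. The total potential of the children, divided by that of the parent, is then at most $3^{-1/3}/\rho<1$ for $d=0$, and at most $2\cdot3^{-2/3}/\rho=1$ for $d=1$. If $d=2$, then $\mu=0$ and the ratio is at most $3\cdot3^{-1}=1$.

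Consider a call of $\Split$ of size $p$. The graph $H_{\tau_0}(P)$ has at most $p$ edges, and each subsequent threshold removes at least one. So $\mu\ge j$ in $\Pivot(R,P,\tau_j)$, and these calls have total potential at most $3^{p/3}/(1-\rho)=(1-\rho^2)A3^{p/3}$. The recursive calls of $\Split$ have total potential at most $(3^{-1/3}+3^{-4/3})A3^{p/3}=\rho^2A3^{p/3}$. The claim follows.

Consequently, calls of which none is an ancestor of another have total potential at most $A3^{h/3}$. This applies to the calls of $\Split$ of size $p$, and to the calls of $\Pivot$ of size $p$. Since $\mu\le p$, each of these has potential at least $(\rho\,3^{1/3})^p\ge(4/3)^p$. Both bounds follow.
\end{proof}

\begin{theorem}\label{thm:mm}
Let $R$ and $P$ be disjoint and $|P|=h$. For any weights, at most $344\cdot3^{h/3}$ sets contain $R$ and are saturated in $R\cup P$. In particular, in an increasing sequence of graphs on the same $h$ vertices, at most $344\cdot3^{h/3}$ sets are a maximal clique of some graph of the sequence.
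\end{theorem}

\begin{proof}
By Lemma~\ref{lem:branch}, the call $\Split(R,P,+\infty)$ reports all these sets, and each report comes from a call of $\Pivot$ of size $0$. Apply Lemma~\ref{lem:tree}. For the second statement, take $R=\emptyset$ and weight each pair by the index of the first graph containing it, or by $+\infty$ if there is none.
\end{proof}

\begin{example}\label{ex:five}
The constant cannot be lowered to $5$. Let $h\ge48$ be a multiple of $3$. Start from the complete multipartite graph with twelve parts of size four and all other parts of size three. Split the twelve parts, one after another, into two parts of size two. Each of the thirteen graphs has $4^{12}3^{(h-48)/3}$ maximal cliques, and their size changes at each step. The total is $13\cdot4^{12}3^{-16}\cdot3^{h/3}>5\cdot3^{h/3}$.
\end{example}

\subsection{Link streams}

\begin{lemma}\label{lem:degenerate}
Let $N>k$ and $|W|\le N$. If the pairs of $W$ of finite weight form a $k$-degenerate graph, then at most $688(N-k)3^{k/3}$ sets are saturated in $W$.
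\end{lemma}

\begin{proof}
Take a degeneracy ordering, and let $W'$ consist of its last $\min(k,|W|)$ vertices. A saturated set either lies in $W'$ and is saturated there, or has a first vertex $w\notin W'$ and is saturated in $\Np[w]$. Apply Theorem~\ref{thm:mm} to $(\emptyset,W')$ and to each $(\{w\},\Np(w))$. This gives at most $344(N-k+1)3^{k/3}$ sets.
\end{proof}

Our lower bounds are variants of those in \cite{ELS13,Man26}. Let $g=\max(0,\lfloor(k-2)/3\rfloor)$. The complete multipartite graph $\Gamma(k,h)$ has one part $B$ of $h$ vertices and a \emph{core} of $k$ vertices, divided into $g$ parts of size three and $k-3g$ parts of size one. Ordering $B$ first shows that it is $k$-degenerate. It has $h3^g\ge h3^{(k-4)/3}$ maximal cliques, each with more than $k/3$ vertices.

\begin{theorem}\label{thm:count}
Every link stream satisfies
\[
\alpha\le688\,(n-k)\,|\cT|\,3^{k/3}\qquad\text{and}\qquad\alpha\le688\,m\,(\Delta-k+1)\,3^{k/3}.
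\]
The first bound is attained up to an absolute constant for all $n>k\ge1$ and $|\cT|\ge1$, and the second one for all $\Delta\ge k\ge2$ and $m\ge2k\Delta$. In both cases this is done by cliques with more than $k/3$ vertices. In particular, for $\Delta\ge2$ and $m\ge2\Delta^2$, the largest number of maximal cliques in terms of $m$ and $\Delta$ is $\Theta(m3^{\Delta/3})$.
\end{theorem}

\begin{proof}
For the first bound, apply Lemmas~\ref{lem:charact} and~\ref{lem:degenerate} at each end time, with $W=V$ and $N=n$. For the second one, assign every solution at $e$ to a link of one of its pairs $xy$ that ends at $e$. The solution is saturated in the closed neighborhood of $x$ in $G_e$, so Lemma~\ref{lem:degenerate} with $N=\Delta+1$ bounds the number of solutions assigned to a link.

To attain the first bound with $t$ end times, give every edge $uv$ of $\Gamma(k,n-k)$ the links $(j,j,u,v)$ for $j\in[t]$. Every maximal clique of this graph is a solution at every end time, so $\alpha=t(n-k)3^g$.

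For the second bound, take $\Gamma(k,\Delta-k+1)$. It has $\Delta+1$ vertices and at most $k\Delta\le m/2$ edges. Since $k\ge2$, the core has two parts $\{x\}$ and $\{y\}$ of size one. Give every edge other than $xy$ one link with interval $[0,m+1]$. Give $xy$ the remaining $t\ge m/2$ links, namely $(j,j,x,y)$ for $j\in[t]$. Every maximal clique of the graph contains $xy$, and is therefore a solution at each $j\in[t]$. Hence $\alpha\ge\frac m2(\Delta-k+1)3^g$. The last statement is the case $k=\Delta$.
\end{proof}

\section{A worst-case optimal algorithm}\label{sec:optimal}

By Theorem~\ref{thm:count}, merely writing the maximal cliques can take $\Omega(k(n-k)|\cT|3^{k/3})$ steps, or $\Omega(m\Delta3^{\Delta/3})$ steps. We now match these bounds. As in \cite{ELS13}, the test of maximality is paid for by the degrees of the vertices.

\begin{theorem}\label{thm:optimal}
After sorting the starts and ends of the links, which takes time $O(m\log m)$, the maximal cliques can be listed in time $O(k(n-k)|\cT|3^{k/3})$ and space $O(m+nk)$. They can also be listed in time $O(m\Delta3^{\Delta/3})$ and space $O(m+\Delta^2)$.
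\end{theorem}

\begin{proof}
Sweep the time and keep the list of current links. This costs $O(m)$, and $m\le kn|\cT|$ because every link is present at its own end time. At each end time $e$, build $G_e$ and a degeneracy ordering in time $O(kn)$. For every vertex $w$, call $\Split(\{w\},\Np(w),+\infty)$ with the weights $b_e$, and output the reported sets that are solutions. By Lemmas~\ref{lem:sat}(a) and~\ref{lem:branch}, each solution is output exactly once, at its first vertex.

Let $d(w)$ be the degree of $w$ in $G_e$. Before the call, tabulate the weights and the ending pairs between $N[w]$ and $\Np[w]$. Scanning the lists $\Np(z)$ for $z\in N[w]$ does this in time $O(k(d(w)+1))$, hence $O(k^2n)$ for all $w$. During the recursion, maintain $s(R)$, the values $s(R+z)$ for $z\in N(w)\setminus R$, and whether $R$ contains an ending pair. Adding a vertex $x$ to $R$ costs $O(d(w))$, since
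\[
s(R+x+z)=\max\{s(R+x),\,s(R+z),\,b_e(xz)\}.
\]
A vertex outside $N[w]$ cannot extend $R$. So a reported set can be tested and written in time $O(d(w)+1)$, and a call of size $p$ costs $O(d(w)+(p+1)^3)$, excluding its children. The series $\sum_p(3/4)^p(p+1)^3$ converges. By Lemma~\ref{lem:tree}, the recursion for $w$ therefore costs
\[
O\big((d(w)+1)\,3^{|\Np(w)|/3}\big).
\]

Every edge that meets one of the first $n-k$ vertices joins one of them to a later neighbor. Their degrees thus sum to at most $2k(n-k)$, and they contribute $O(k(n-k)3^{k/3})$. The last $k$ vertices have at most $k-1,\dots,0$ later neighbors, and contribute $O(n3^{k/3})$. Since $n\le(k+1)(n-k)$ and $k^2=O(3^{k/3})$, the whole end time costs $O(k(n-k)3^{k/3})$. The recursion has depth $O(k)$ and uses space $O(n)$ per level.

For the second algorithm, maintain adjacency lists during the sweep and fix an order on the pairs. For every link of a pair $xy$ ending at $e$, let $P$ be the set of common neighbors of $x$ and $y$ in $G_e$. Tabulate the weights in $P\cup\{x,y\}$ in time $O(\Delta^2)$, and call $\Split(\{x,y\},P,+\infty)$. Output a reported set if it is saturated in $P\cup\{x,y\}$, which is equivalent to being saturated in $V$, and if $xy$ is its smallest ending pair. The values $s(R+z)$ and the smallest ending pair of $R$ are maintained in time $O(\Delta)$ per call. By Lemma~\ref{lem:tree}, each link costs $O(\Delta3^{\Delta/3})$.
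\end{proof}

\section{An output sensitive algorithm}\label{sec:output}

In Sections~\ref{sec:window} and~\ref{sec:endtime} we fix $e\in\cT$, and write $b$ and $s$ for $b_e$ and $s_e$. Let $V_e$ be the set of vertices that belong to an ending pair or are adjacent in $G_e$ to both vertices of an ending pair. Every clique of $G_e$ that contains an ending pair lies in $V_e$. So the solutions are the sets that contain an ending pair and are saturated in $V_e$. Windows and suffixes now refer to a degeneracy ordering of $G_e[V_e]$.

\begin{definition}
A \emph{candidate} of $w\in V_e$ is a set that contains $w$, contains an ending pair, and is saturated in $\Np[w]$.
\end{definition}

\subsection{The candidates of one vertex}\label{sec:window}

Let $W=\Np[w]$. We move between candidates by \emph{exchanges}: add a vertex, drop the vertices in conflict with it, and extend the result. This move goes back to \cite{TIAS77,JYP88}, and the argument that brings a set closer and closer to a target is standard \cite{CKS08,CGM+22}.

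An exchange never raises $s$. To reach larger values of $s$, we extend small sets $\{w,x,y,u,v\}$, where $xy$ is an ending pair. There can be order $k^4$ such sets, which is too many. We will see that one for each triple $(x,u,v)$ is enough, because an exchange can restore $y$. A table of marked triples ensures that each of these extensions yields a new candidate. In Algorithm~\ref{alg:window}, the queue is initially empty and no triple is marked. Triples may repeat a vertex.

\begin{algorithm}[t]
\caption{The candidates of a vertex}\label{alg:window}
\KwData{The window $W$ of $w$, with the matrix of its weights and ending pairs.}
\KwResult{All the candidates of $w$.}
\lFor{every ending pair $xy$ of $W$}{$\Seed(x,y,y,y)$}
\While{the queue is not empty}{
  Remove a set $C$ from the queue\;
  \For{every $v\in W\setminus C$}{
    \If{$b(wv)\le s(C)$}{$\Visit(\{v\}\cup\{u\in C:b(uv)\le s(C)\})$\tcp*{exchange}}
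    \For{every $x$ in an ending pair of $C$}{
      Among the $y\in C$ such that $xy$ is an ending pair, choose one minimizing $b(vy)$\;
      \lFor{every $u\in C$}{$\Seed(x,y,u,v)$}
    }
  }
}
\Proc{$\Seed(x,y,u,v)$}{
  \If{$s(\{w,x,y,u,v\})=s(\{w,x,u,v\})<+\infty$ and $(x,u,v)$ is not marked}{$\Visit(\{w,x,y,u,v\})$\;}
}
\Proc{$\Visit(Q)$}{
  $C\gets$ an extension of $Q$ in $W$\;
  \If{$C$ contains an ending pair and has not been listed}{
    List $C$ and put it in the queue\;
    Mark every $(x,u,v)\in C^3$ with $s(\{w,x,u,v\})=s(C)$\;
  }
}
\end{algorithm}

Every visited set contains $w$ and has $s<+\infty$, so only candidates are listed. Say that a set $Q$ is \emph{covered} if some listed set $C$ satisfies $Q\subseteq C$ and $s(C)=s(Q)$. A triple $(x,u,v)$ is marked exactly when $\{w,x,u,v\}$ is covered. Two facts follow.
\begin{enumerate}
\item[(F1)] If $\Seed(x,y,u,v)$ is called and $s(\{w,x,y,u,v\})=s(\{w,x,u,v\})<+\infty$, then $\{w,x,u,v\}$ is covered afterwards.
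\item[(F2)] Whenever $\Seed$ calls $\Visit$, a new candidate is listed.
\end{enumerate}
Indeed, the extension computed in such a visit contains the ending pair $xy$ and covers $\{w,x,u,v\}$. Had it been listed before, the triple would have been marked. In the next two proofs, ``listed'' and ``covered'' refer to the end of the algorithm.

\begin{lemma}\label{lem:exchange}
Let $xy$ be an ending pair and $\{w,x,y\}\subseteq Q\subseteq W$, with $s(Q)<+\infty$. If some covered set $Q'\subseteq Q$ contains $w$ and $x$ and has $s(Q')=s(Q)$, then $Q$ is covered.
\end{lemma}

\begin{proof}
Let $\tau=s(Q)$. Among the listed sets $C\supseteq Q'$ with $s(C)=\tau$, choose one maximizing $|C\cap Q|$. Suppose that $Q\not\subseteq C$. Pick $v\in Q\setminus C$, taking $v=y$ if $y\notin C$. Since $b(wv)\le\tau$, the exchange for $C$ and $v$ takes place. It visits a set $X\supseteq(C\cap Q)+v$ with $s(X)\le\tau$. As $Q'\subseteq X$, we have $s(X)=\tau$. The set $X$ contains $x$ and $y$, so its extension is listed, at that moment or earlier. This extension contradicts the choice of $C$.
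\end{proof}

\begin{lemma}\label{lem:window}
Algorithm~\ref{alg:window} lists every candidate of $w$ exactly once. At any moment when it has listed $j$ candidates, it has performed $O((j+1)k^3)$ steps.
\end{lemma}

\begin{proof}
Fix an ending pair $xy$ of $W$. We show by induction on $|Q|$ that every $Q$ with $\{w,x,y\}\subseteq Q\subseteq W$ and $s(Q)<+\infty$ is covered. For $Q=\{w,x,y\}$, this is (F1) for the call $\Seed(x,y,y,y)$.

Otherwise choose $v\in Q\setminus\{w,x,y\}$, and let $C$ be a listed set covering $Q-v$. If $s(Q-v)=s(Q)$, apply Lemma~\ref{lem:exchange} with $Q'=Q-v$. If not, then $s(C)<s(Q)=b(uv)$ for some $u\in Q-v$, and thus $v\notin C$. When $C$ leaves the queue, the algorithm calls $\Seed(x,y',u,v)$ for some $y'\in C$ with $b(vy')\le b(vy)\le s(Q)$. The vertices $w,x,y',u$ lie in $C$, and the vertices $w,x,u,v$ lie in $Q$. Hence
\[
s(\{w,x,y',u,v\})=s(\{w,x,u,v\})=b(uv)=s(Q).
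\]
By (F1), the set $Q'=\{w,x,u,v\}$ is covered, and Lemma~\ref{lem:exchange} completes the induction. By Lemma~\ref{lem:sat}(b), a covered candidate is itself listed.

For the running time, store the listed sets in a binary trie of their characteristic vectors on $W$, where a search or an insertion takes time $O(k)$. Initializing the marks costs $O(k^3)$. A visit costs $O(k^2)$, plus $O(k^3)$ if it lists a candidate. A set taken from the queue causes $O(k)$ exchanges, $O(k^2)$ choices of $y$ in time $O(k)$ each, and $O(k^3)$ calls of $\Seed$. Each call of $\Seed$ takes constant time or, by (F2), lists a new candidate. The bound follows.
\end{proof}

\subsection{The solutions at one end time}\label{sec:endtime}

The candidates that are not solutions are recognized with the suffix argument of \cite{Man19} and \cite[Lemma~9]{Man26}.

\begin{lemma}\label{lem:suffix}
A candidate $C$ of $w$ is not a solution if and only if $C=C^*_{\ge w}$ for some solution $C^*\ne C$ with $s(C^*)=s(C)$.
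\end{lemma}

\begin{proof}
If such a set $C^*$ exists, then $C$ is not saturated in $V_e$. Conversely, if $C$ is not a solution, let $C^*\neq C$ be an extension of $C$ in $V_e$. It is a solution. We have $C\subseteq C^*_{\ge w}\subseteq\Np[w]$ and $s(C^*_{\ge w})\le s(C)$, so $C^*_{\ge w}=C$ by Lemma~\ref{lem:sat}(b).
\end{proof}

\begin{algorithm}[t]
\caption{The maximal cliques ending at $e$}\label{alg:end}
\KwData{The graph $G_e[V_e]$, with its weights and ending pairs.}
\KwResult{All the maximal cliques of $\cL$ that end at $e$.}
Compute a degeneracy ordering, and create an empty dictionary $\cD_v$ for every $v\in V_e$\;
\For{every $w\in V_e$, in this order, whose window contains an ending pair}{
  \For{every candidate $C$ of $w$, as soon as Algorithm~\ref{alg:window} lists it}{
    \If{$C\notin\cD_w$}{
      Output $(C,[s(C),e])$\;
      \lFor{every $v\in C-w$ with $s(C_{\ge v})=s(C)$}{insert $C_{\ge v}$ in $\cD_v$}
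    }
  }
}
\end{algorithm}

Let $n_e$ and $m_e$ be the numbers of vertices and edges of $G_e[V_e]$.

\begin{lemma}\label{lem:end}
Algorithm~\ref{alg:end} outputs each maximal clique ending at $e$ exactly once, and nothing else. At any moment when it has output $i$ cliques, it has performed $O(k(n_e+m_e)+(i+1)k^4)$ steps.
\end{lemma}

\begin{proof}
We show by induction along the ordering that the sets output at $w$ are the solutions with first vertex $w$. Every such solution is a candidate of $w$. The set $C^*$ of Lemma~\ref{lem:suffix} has its first vertex before $w$. So, by induction, a candidate of $w$ belongs to $\cD_w$ if and only if it is not a solution.

The matrix of the window of $w$ is built by scanning the lists $\Np(z)$ for $z\in\Np[w]$, in time $O(k|\Np[w]|)$. All the matrices together cost $O(k(n_e+m_e))$. The dictionary $\cD_v$ is a binary trie of characteristic vectors on $\Np(v)$. A search costs $O(k)$, and the work that follows an output costs $O(k^3)$.

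A window that contains an ending pair has a candidate, by Lemma~\ref{lem:sat}(c). So, by Lemma~\ref{lem:window}, the remaining time is $O((j+1)k^3)$ when $j$ candidates have been examined. Each examined candidate is a suffix of a solution already output, possibly the whole solution. The candidates are distinct, and a solution has at most $k+1$ suffixes. Hence $j\le(k+1)i$.
\end{proof}

\subsection{Sweeping the time}

It remains to obtain $G_e[V_e]$ quickly. We sweep the time. At time $t$ we insert the links that start at $t$, then treat $t$ if it is an end time, and then delete the links that end at $t$. Each insertion or deletion is an \emph{event}. The current graph is always a subgraph of an instantaneous graph, so its arboricity is at most $k$.

\begin{lemma}[{\cite[Lemma~7]{HNW20}} and {\cite{CCH+24}}]\label{lem:orient}
Consider a graph on $n$ vertices, initially without edges, under edge insertions and deletions, and let $a$ be its current arboricity. There are two deterministic data structures that explicitly maintain an orientation with out-degrees $O(a)$. The time and the number of reoriented edges per update are $O(\log^2n)$ amortized for the first one, and $O(\log^3n\log(a+1))$ in the worst case for the second one.
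\end{lemma}

We do not need these orientations to be acyclic. We keep our own copy $\Out(z)$ of the out-neighborhood of every vertex, with pointers to the corresponding links, and a balanced search tree of the current links. As in \cite{Man26}, we also keep the sets
\[
\Pi(xy)=\{z : x,y\in\Out(z)\}.
\]
They are stored as one balanced search tree of the triples $(x,y,z)$ in lexicographic order, so that $\Pi(xy)$ is listed in time $O(\log n+|\Pi(xy)|)$. After each update of the orientation, we first remove from our copy the arcs that have disappeared, and then add the new ones. Our out-degrees thus stay $O(k)$ throughout, and each changed arc costs $O(k\log n)$.

\begin{lemma}\label{lem:local}
With these structures, $G_e[V_e]$ can be built in time $O(k\log n)$ per link ending at $e$, plus $O(M_e)$, where
\[
M_e=k(n_e+m_e)+\sum_{xy\text{ ending at }e}|\Pi(xy)|.
\]
Moreover, $M_e=O(k^3\alpha_e)$ and $M_e=O(km)$.
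\end{lemma}

\begin{proof}
A common neighbor of an ending pair $xy$ lies in $\Out(x)\cup\Out(y)$ or in $\Pi(xy)$. We test the $O(k)$ vertices of the first kind in the tree of current links, and list those of the second kind. This gives $V_e$, whose vertices we mark in an array. Scanning $\Out(v)$ for $v\in V_e$ gives the edges in time $O(kn_e)$.

Every vertex of $V_e$ lies in a solution, so $n_e\le(k+1)\alpha_e$, and $m_e\le kn_e$. If $xy$ is an ending pair and $z\in\Pi(xy)$, then the triangle $xyz$ lies in a solution, so the sum is at most $(k+1)^3\alpha_e$. This proves the first estimate. The second one holds because $n_e\le2m$, $m_e\le m$, and $G_e$ has at most $km$ triangles.
\end{proof}

\begin{theorem}\label{thm:online}
Suppose that the events arrive in the order of the sweep, the links ending at a given time being announced together. After initializing the data structures, the maximal cliques can be listed online, each at its end time, in worst-case time $O(k\log^4n\log(k+1))$ per event, plus $O(k^4\alpha_e)$ at each end time $e$.
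\end{theorem}

\begin{proof}
Use the second structure of Lemma~\ref{lem:orient}. An event changes $O(\log^3n\log(k+1))$ arcs, each at cost $O(k\log n)$. At an end time $e$, build $G_e[V_e]$ and run Algorithm~\ref{alg:end}. The cost $O(k\log n)$ per ending link is charged to the deletion of that link. By Lemmas~\ref{lem:end} and~\ref{lem:local}, and since $\alpha_e\ge1$, the rest takes time $O(k^4\alpha_e)$.
\end{proof}

\begin{theorem}\label{thm:delay}
The maximal cliques of a link stream can be listed with delay $O(k^4)$, after a setup phase in time $O(m\log m+mk\log^3n)$.
\end{theorem}

\begin{proof}
Sort the events and run the same algorithm with the first structure of Lemma~\ref{lem:orient}. Over the whole run, the sorting, the maintenance of the structures and the costs $O(k\log n)$ per link total $O(m\log m+mk\log^3n)$.

Consider a moment when $i$ cliques have been output. Apart from the above, each completed end time $e$ has cost $O(k^4\alpha_e)$. The end time in progress, if it has produced $i'$ cliques so far, has cost $O(km+(i'+1)k^4)$, by Lemmas~\ref{lem:end} and~\ref{lem:local}. The number of steps performed is therefore
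\[
O(m\log m+mk\log^3n)+O((i+1)k^4).
\]

To apply Lemma~\ref{lem:queue} we need an estimate of $k$. Run the orientation structure once beforehand, and record the largest out-degree $c$ reached between updates. Then $c=O(k)$. Conversely, every subgraph of an instantaneous graph has average degree at most $2c$, so the analysis above is valid with $2c$ in place of $k$. For a suitable absolute constant $K$, Lemma~\ref{lem:queue} thus applies with $S=K\lceil m\log m+mc\log^3n\rceil$ and $D=Kc^4$.
\end{proof}

\section{Application to \texorpdfstring{$\Delta$}{Delta}-cliques}\label{sec:delta}

Let $\theta\ge0$ and $L\ge1$ be integers. A temporal graph on $n$ vertices is a set $\mathcal{E}$ of time-edges $(uv,t)$ with $t\in[L+\theta]$. For $\tau\in[L]$, the graph $G^\theta_\tau$ consists of the pairs with a time-edge in $[\tau,\tau+\theta]$. Following \cite{HMNS17}, a $\Delta$-clique is a couple $(X,[t,t'+\theta])$, with $|X|\ge2$ and integers $1\le t\le t'\le L$, such that $X$ is a clique of $G^\theta_\tau$ for all integers $\tau\in[t,t']$. The $\Delta$-slice degeneracy is the largest degeneracy of the graphs $G^\theta_\tau$. The letter $\Delta$ in these two names is traditional and does not refer to the degree.

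Let $\cL_\theta$ have a link $(t,t',u,v)$ for every maximal run $t,\dots,t'$ of integers $\tau\in[L]$ at which $uv$ is an edge of $G^\theta_\tau$. It has at most $|\mathcal{E}|$ links. Its instantaneous graph at $\tau\in[L]$ is $G^\theta_\tau$, and the others are subgraphs of these. By \cite[Lemma~14]{Man26}, shortening the interval by $\theta$ is a bijection from the maximal $\Delta$-cliques to the maximal cliques of $\cL_\theta$. So Theorems~\ref{thm:optimal} and~\ref{thm:delay} apply, with $k$ the $\Delta$-slice degeneracy, $|\mathcal{E}|$ in place of $m$, and $|\cT|\le L$.

The counting bounds of \cite{Man26} for $\Delta$-cliques leave a gap of order $(\theta+2)k^2$. Theorem~\ref{thm:count} alone does not close it, since long windows reduce the number of cliques.

\begin{theorem}\label{thm:delta}
For all $n>k\ge1$, $L\ge1$ and $\theta\ge0$, the largest number of maximal $\Delta$-cliques of a temporal graph with $n$ vertices, $L+\theta$ time steps and $\Delta$-slice degeneracy at most $k$ is
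\[
\Theta\Big((n-k)\,3^{k/3}\,\min\Big\{L,\ k^2\Big\lceil\frac{L}{\theta+1}\Big\rceil\Big\}\Big),
\]
with absolute constants.
\end{theorem}

\begin{proof}
We start with the upper bound. The term $L$ comes from Theorem~\ref{thm:count}. For the other term, cut $[L]$ into $\lceil L/(\theta+1)\rceil$ periods of at most $\theta+1$ consecutive integers. It suffices to show that $O(k^2(n-k)3^{k/3})$ maximal cliques of $\cL_\theta$ end in a period $\{t,\dots,t'\}$.

If a link of $uv$ ends at $e<L$, then $uv$ has a time-edge at $e$ and none in $[e+1,e+\theta+1]$. Allowing for $e=L$, each pair thus has at most two links ending in the period. If $n<2k$, the period contains $O(k^2)$ end times, and Lemma~\ref{lem:degenerate} gives the claim.

Suppose that $n\ge2k$, so that $n\le2(n-k)$. The intervals $[t,t+\theta]$ and $[t',t'+\theta]$ cover $[t,t'+\theta]$. So every graph $G^\theta_\tau$ of the period is a subgraph of $G^*=G^\theta_t\cup G^\theta_{t'}$. The subgraphs of $G^*$ have average degree at most $4k$. Hence $G^*$ is $4k$-degenerate and has $O(k^2n)$ edges and triangles. Assign each solution at an end time $e$ of the period to the couple $(e,w)$, where $w$ is its first vertex in a fixed degeneracy ordering of $G^\theta_e$. By Theorem~\ref{thm:mm}, a couple receives $O(3^{k/3})$ solutions. If it receives one, then $w$ and some ending pair at $e$ form an edge or a triangle of $G^*$. An edge accounts for at most four couples and a triangle for at most six. So there are $O(k^2n)$ couples, which proves the claim.

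For the lower bound, start by giving every edge of $\Gamma=\Gamma(k,n-k)$ a time-edge at every time. This settles the case $L=1$, so let $L\ge2$. We define disjoint sets of edges $F_1,\dots,F_r$. Each edge of the core forms one set, and for each core vertex $v$, the edges between $v$ and $B$ form one set. Then $r\ge\max\{k,\binom k2\}\ge k^2/4$. For every $i$, at least one ninth of the maximal cliques of $\Gamma$ contain an edge of $F_i$.

Put $J=\lfloor L/2\rfloor\ge L/3$ and $M=\max\{r,\theta+1\}$. Call $j\in[J]$ \emph{active} if $j\equiv i\pmod M$ for some $i\in[r]$. For each active $j$, delete the time-edges of the pairs of $F_i$ in $[2j,2j+\theta]$. Since $2M\ge\theta+2$, two deleted ranges of the same pair are separated by a remaining time-edge. Therefore $G^\theta_{2j}=\Gamma-F_i$ for active $j$, and $G^\theta_\tau=\Gamma$ for all other $\tau$. In particular the $\Delta$-slice degeneracy is at most $k$.

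For active $j$, the pairs of $F_i$ are ending pairs at $2j-1$. Every maximal clique of $\Gamma$ containing one of them is a solution at $2j-1$, which gives $\Omega((n-k)3^{k/3})$ solutions. The number of active $j$ is at least $\min\{J,r\}$, which suffices when $L\le\theta+1$. It is also at least $Jr/M=\min\{J,Jr/(\theta+1)\}$, which suffices when $L>\theta+1$.
\end{proof}

\section{Concluding remarks}\label{sec:conclusion}

The extremal number of maximal cliques, and the worst-case time to list them once the links are sorted, are now known up to constant factors in terms of $n$, $|\cT|$ and $k$. Both are $|\cT|$ times their static counterparts. Three questions remain.

The first one is (Q4). The algorithm of Theorem~\ref{thm:optimal} uses polynomial space but is not output sensitive. That of Theorem~\ref{thm:delay} has delay $O(k^4)$, but its dictionaries and its queue may be exponentially large in $k$. We were not able to combine the two properties. The obstacle is to decide whether an earlier vertex extends a candidate, without storing suffixes and without scanning the earlier neighbors.

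The second one is the best constant in Theorem~\ref{thm:mm}. By Example~\ref{ex:five}, it lies between $5$ and $344$, and we have not tried to optimize either side.

The third one is the exponent of the delay. A factor $k^3$ pays for each candidate, and a factor $k$ for the suffixes of each solution. Both factors are already present in the static algorithm of \cite{Man19}, so static $k$-degenerate graphs are the natural place to look for an improvement.

\end{document}
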